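# Two-sided classical bounds for quantum dissipative many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective-potential method replaces a quantum system with Caldeira-Leggett dissipation by a classical one, but gives no error estimate for its correlations. For the $\phi^4$ lattice, in any dimension and with any bath spectrum, we turn this approximation into exact inequalities. All static correlations increase with mass and damping. Above the tunneling crossover temperature they are bounded from below by those of a classical system with a Gaussian-smeared potential. Under an explicit condition, the two-point function is bounded from above by that of a second classical system, whose potential differs from the first only at second order. The bounds are uniform in volume and distance, and remain valid at a critical point. They yield the quantum shift of the phase boundary, which for Ohmic friction $\gamma$ is of order $\gamma^{-1}\ln\gamma$ and is determined up to $O(\gamma^{-2})$.

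## I. Introduction

The description of quantum thermodynamics by a classical potential for the average point of a path is due to Feynman [1]. Giachetti and Tognetti, and Feynman and Kleinert, gave it a self-consistent form [2]. Cuccoli, Fubini, Tognetti and Vaia [3] extended this *pure-quantum self-consistent harmonic approximation* (PQSCHA) to many-body systems with Caldeira-Leggett (CL) dissipation [4]. With an additional *low-coupling approximation* (LCA), they found that damping drives the coordinate averages of the $\phi^4$ chain towards their classical values.

Other work has produced higher variational orders [5], local harmonic variants [6], and strong-friction limits for small systems [7]. Field theory uses the same idea perturbatively, under the name of dimensional reduction [8]. None of these schemes bounds the error of a many-body correlation function. This is a serious gap near a transition, where a small change of the potential can create or destroy long-range order.

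The rigorous theory of undamped anharmonic crystals [9] establishes the classical limit, order for large masses, and the absence of order for small masses. Its criteria for order and for disorder do not match in general. To our knowledge, the quantum shift of the phase boundary has not been determined rigorously, even to leading order.

Here we place the error in the *parameters of the classical potential*. The exact correlation function is enclosed between two classical ones, and the enclosure survives the thermodynamic and long-distance limits. The tools are known: correlation inequalities [10–13], variables even and odd under a reflection [14], positive association of absolute values [15], and the comparison of derivatives along a curve in parameter space [16]. We apply the reflection to imaginary time and take the curve to end at the classical system.

Section II states and derives the bounds, with one estimate left to the Appendix. Section III specializes them to the chain of Ref. [3], and Section IV gives the phase boundary in higher dimensions.

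## II. Bounds for dissipative many-body systems

### A. Path integral and renormalization coefficients

Take $N$ particles of mass $m$ on a periodic lattice, with $\hbar=1$, $T=\beta^{-1}$, and potential

$$V_r(\mathbf q)=\sum_i\Big(\frac r2q_i^2+\frac\lambda4q_i^4\Big)+\frac14\sum_{ij}J_{ij}(q_i-q_j)^2 .\tag{1}$$

Here $\lambda>0$, $r$ has either sign, and $J_{ij}=J_{ji}\ge0$ is translation invariant. We write the last term as $\frac12\mathbf q\cdot(-\Delta)\mathbf q$. The eigenvalues of $-\Delta$ are $\epsilon_k\ge0$, with $\epsilon_0=0$.

With identical independent baths of spectral density $\mathcal J\ge0$, the action is [4]

$$S=\int_0^\beta\! du\Big[\frac m2|\dot{\mathbf q}|^2+V_r(\mathbf q)\Big]+\frac14\iint du\,du'\,w(u-u')\,|\mathbf q(u)-\mathbf q(u')|^2,\tag{2}$$

$$w(u)=\int_0^\infty\frac{d\omega}{\pi}\,\mathcal J(\omega)\,\frac{\cosh\omega(\beta/2-|u|)}{\sinh(\beta\omega/2)} .$$

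The kernel is nonnegative and nonincreasing with distance on the time circle. For $\nu_n=2\pi nT$ set

$$L_n=m\nu_n^2+\int_0^\beta du\,w(u)(1-\cos\nu_nu),$$

which we assume finite. A Drude bath gives $L_n=m\nu_n^2+m\gamma\omega_D\nu_n/(\omega_D+\nu_n)$, and $\omega_D=\infty$ is the Ohmic case.

Split each path as $q_i(u)=x_i+\xi_i(u)$, where $x_i$ is its average point. The moments of $\mathbf x$ are the static correlation functions. In particular, $\beta\langle x_ix_j\rangle$ is the exact static susceptibility. We write $\langle F;H\rangle$ for a covariance, and $\langle\cdot\rangle^{\rm cl}_\rho$ for the classical average with weight $e^{-\beta V_\rho(\mathbf x)}$.

Let $\Phi_{nk}=L_n+\epsilon_k+r$ and $\Phi=\min_{n\ge1,k}\Phi_{nk}=L_1+r$. The condition $\Phi>0$ means that $T$ exceeds the tunneling crossover temperature. In that case the matrices $C_n=(L_n+r-\Delta)^{-1}$ have nonnegative entries, and we define

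$$C_{ij}=2T\sum_{n\ge1}(C_n)_{ij},\qquad B_{ij}=2T\sum_{n\ge1}(C_n^2)_{ij},\qquad D=C_{ii},\qquad B=B_{ii},$$

$$E=\frac{2T}N\sum_{n\ge1,\,k}\frac1{\Phi_{nk}\Phi_{n0}},\qquad M=\frac{|r|}\lambda+3D+\sqrt{\frac T\lambda}.\tag{3}$$

Thus $D$ is the pure-quantum variance at the bare curvature $r$. The coefficients $B\le E\le D/\Phi$ are of second order.

### B. General bounds

The two effective potentials are $V_{r_+}$ and $V_{r_-}$, with

$$r_+=r+3\lambda D,\qquad r_-=r_+-210\,\lambda^2ME .\tag{4}$$

The following statements hold for every $N$. In the first two, $F$ is any monomial in the $x_i$.

**(i)** *At every temperature, $\langle F\rangle$ is nondecreasing in $m$ and in $\mathcal J$, and $\langle F\rangle\le\langle F\rangle^{\rm cl}_r$.*

**(ii)** *If $\Phi>0$, then $\langle F\rangle\ge\langle F\rangle^{\rm cl}_{r_+}$.*

**(iii)** *If $\Phi>20\lambda M$, then for all $i,j$*

$$\boxed{\ \langle x_ix_j\rangle^{\rm cl}_{r_+}\le\langle x_ix_j\rangle\le\langle x_ix_j\rangle^{\rm cl}_{r_-}\ }\tag{5}$$

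**(iv)** *If $\Phi>0$, the equal-time correlations satisfy*

$$C_{ij}-3\lambda MB_{ij}\le\langle\hat q_i\hat q_j\rangle-\langle x_ix_j\rangle\le C_{ij}.\tag{6}$$

We prove them for an odd number $P$ of time slices, so that $\int du$ means $(\beta/P)\sum_u$. The kinetic term then adds a nearest-slice contribution to $w$, which preserves its sign and monotonicity. The discrete $L_n$, $1\le n<P/2$, tend to their continuum values and are at least $4m\nu_n^2/\pi^2$. All the coefficients therefore converge, and the inequalities pass to the usual limit $P\to\infty$ that defines the path integral.

We use three published results. Call a *ferromagnet* a finite set of real variables with weight

$$\exp\Big[\sum_{a<b}c_{ab}\varphi_a\varphi_b-\sum_a\big(h_a\varphi_a^2+\tfrac14\lambda'\varphi_a^4\big)\Big],\qquad c_{ab}\ge0,\quad h_a\in\mathbb R,\quad \lambda'>0 .$$

- *Griffiths inequalities* [10]. In a ferromagnet, and in its Ising analogue, monomials have nonnegative averages and nonnegative covariances. In particular, their averages decrease when any $h_a$ increases.
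- *Lebowitz and tree inequalities* [11,12]. The fourth cumulant of a ferromagnet obeys
$$0\ge u_4(a,b,c,d)\ge-6\lambda'\sum_p\langle\varphi_a\varphi_p\rangle\langle\varphi_b\varphi_p\rangle\langle\varphi_c\varphi_p\rangle\langle\varphi_d\varphi_p\rangle .\tag{7}$$
- *FKG inequality* [13]. If the logarithm of a density on a product of intervals has nonnegative mixed second derivatives, then nondecreasing functions have nonnegative covariance.

### C. Reflection in imaginary time

Let $S_{\sigma,\rho}$ be the action (2) with $r$ replaced by $\rho$ and with the extra term $\frac\sigma2\int du\,|\boldsymbol\xi|^2$, where $\sigma\ge0$. This term adds the constant $\sigma/\beta$ to $w$, so the kernel remains nonnegative and nonincreasing. In this subsection and the next, averages refer to $S_{\sigma,\rho}$.

Introduce the even and odd parts of the path,

$$e_i(u)=\tfrac12[q_i(u)+q_i(-u)],\qquad o_i(u)=\tfrac12[q_i(u)-q_i(-u)].$$

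Their independent values lie in $0\le u<\beta/2$ and $0<u<\beta/2$, respectively. The quadratic part of the action does not mix $e$ with $o$, and it is ferromagnetic in each. The only coupling to check is that of $o_i(u)$ with $o_i(u')$. It is proportional to $w(u-u')-w(u+u')$, which is nonnegative because $\min(u+u',\beta-u-u')\ge|u-u'|$. The quartic term becomes $\frac\lambda4\sum_i\int du\,(e_i^4+6e_i^2o_i^2+o_i^4)$.

Summing over signs gives the density of $(|e|,|o|)$. It is the product of single-variable factors, the factor $\exp(-\frac{3\lambda}2\sum_i\int du\,e_i^2o_i^2)$, and two ferromagnetic Ising partition functions. The couplings of the latter are proportional to $|e_a||e_b|$ and $|o_a||o_b|$. By the Griffiths inequalities their logarithms have nonnegative mixed second derivatives. Hence FKG applies to the variables $(|e|,-|o|)$.

Now $F$ is a polynomial in $e$ with nonnegative coefficients. By Griffiths again, its average over signs is nondecreasing in $|e|$. Therefore

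$$\langle F;H\rangle\ge0\quad\text{if }H(|e|,|o|)\text{ is nondecreasing in }|e|\text{ and nonincreasing in }|o|.\tag{8}$$

Since $P$ is odd, any two slices can be translated to the positions $\pm u$, and this leaves $F$ unchanged. The choice $H=-o_i(u)^2$ thus gives

$$\big\langle F;[q_i(u)-q_i(u')]^2\big\rangle\le0\qquad\text{for all }u,u' .$$

It follows that $\langle F\rangle$ is nondecreasing along the linear interpolation from one admissible kernel to a larger one.

If $\sigma\to\infty$ and $\rho\to\rho_\infty$, then $\langle F\rangle\to\langle F\rangle^{\rm cl}_{\rho_\infty}$. To see this, rescale $\xi$ by $\sigma^{-1/2}$ and use dominated convergence, noting that $\int du\,q_i^4\ge\beta x_i^4$. This proves (i).

For the quantitative bounds assume $\Phi>0$ and $\sigma+\rho=r+s$ with $s\ge0$. A subscript $s$ means that $\Phi_{nk}$ is replaced by $\Phi_{nk}+s$. The constant $M$ always keeps the value (3). For points $a=(i,u)$ with $0<u<\beta/2$, write $\int_a=(2\beta/P)\sum_i\sum_u$.

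At fixed $e$, the odd field is a ferromagnet with the additional quadratic term $\frac{3\lambda}2\int_c\tau_co_c^2$, where $\tau_c=e_c^2$. Let $g_{ab}(\tau)=\langle o_ao_b\rangle_e$ be its conditional two-point function. The free propagator between $a=(i,u)$ and $b=(j,u')$ is

$$G_{ab}=2T\sum_{n\ge1}(C_{n,s})_{ij}\sin\nu_nu\,\sin\nu_nu' .\tag{9}$$

Its entries are nonnegative, since it inverts a positive definite matrix with nonpositive off-diagonal entries. Moreover,

$$G_{aa}\le D_s,\qquad \hat B(u)\equiv\int_bG_{ab}^2\le B_s,\qquad\int_0^\beta du\,\hat B(u)=\frac{\beta B_s}2 .\tag{10}$$

Integration by parts gives $g_{ab}=G_{ab}-\lambda\int_cG_{ac}\big[3\tau_cg_{cb}+\langle o_c^3o_b\rangle_e\big]$. Since $0\le\langle o_c^3o_b\rangle_e\le3g_{cc}g_{cb}$, we obtain

$$0\le G_{ab}-g_{ab}\le3\lambda\int_cG_{ac}\,(\tau_c+g_{cc})\,G_{cb}.\tag{11}$$

Time-translation invariance gives $\langle\hat q_i\hat q_j\rangle-\langle x_ix_j\rangle=2T\int du\,\langle o_i(u)o_j(u)\rangle$. Also $\langle\tau_c+g_{cc}\rangle=\langle q_c^2\rangle\le M$, by Eq. (A1) of the Appendix. Averaging (11) at $\sigma=0$, $\rho=r$ therefore proves (iv).

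The derivative of $g_{ab}$ with respect to $\tau_c$, relative to the measure $\int_c$, is $-\frac{3\lambda}2\langle o_ao_b;o_c^2\rangle_e$. By the Griffiths and Lebowitz inequalities it lies between $-3\lambda G_{ac}G_{bc}$ and $0$. Applying (8) to $-g_{ab}$ and to $g_{ab}+3\lambda\int_cG_{ac}G_{bc}\tau_c$, we find

$$0\le-\langle F;o_ao_b\rangle\le3\lambda\int_cG_{ac}G_{bc}\,\langle F;e_c^2\rangle .\tag{12}$$

### D. Interpolation to the classical system

Define the nonnegative quantities

$$X=\sum_i\langle F;q_i(0)^2\rangle,\qquad y(u)=-\sum_i\langle F;o_i(u)^2\rangle,\qquad Y=\int_0^\beta du\,y(u).$$

Time-translation invariance gives $\partial_\rho\langle F\rangle=-\beta X/2$ and $\partial_\sigma\langle F\rangle=Y$. It also gives $\sum_i\langle F;e_i(u)^2\rangle=X+y(u)$. Setting $a=b$ in (12), integrating, and using (10), we get

$$Y\le3\lambda B_s\Big(\frac{\beta X}2+Y\Big).\tag{13}$$

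When $F$ is quadratic, $\Phi>20\lambda M$, and $r\le\rho\le r_+$, the Appendix proves the complementary estimate

$$Y\ge\frac{\beta X}2\big(3\lambda B_s-207\lambda^2MA_s\big),\qquad A_s=\frac{2T}N\sum_{n\ge1,\,k}\frac1{(\Phi_{nk}+s)^2(\Phi_{n0}+s)} .\tag{14}$$

The definitions and the Cauchy-Schwarz inequality give

$$\int_0^\infty\! B_s\,ds=D,\qquad\int_0^\infty\! A_s\,ds\le E,\qquad B_s^2\le D_sA_s\le\tfrac13MA_s .\tag{15}$$

Near a critical point $X$ and $Y$ may both be very large, but only their ratio is needed. Take a curve $\rho(s)$ with $\rho(0)=r$ and $0\le\dot\rho\le1$, and put $\sigma(s)=r+s-\rho(s)\ge0$. If $\rho(\infty)$ is finite, the curve joins the quantum system to a classical one. Along it,

$$\frac{d\langle F\rangle}{ds}=(1-\dot\rho)\,Y-\dot\rho\,\frac{\beta X}2 .\tag{16}$$

First choose $\dot\rho=\min(1,3\lambda B_s)$. By (13), the derivative (16) is nonpositive. Since $\rho(\infty)\le r_+$, we have $\langle F\rangle_{s=0}\ge\langle F\rangle^{\rm cl}_{\rho(\infty)}\ge\langle F\rangle^{\rm cl}_{r_+}$. This proves (ii).

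Next let $F=x_ix_j$ and $\Phi>20\lambda M$, so that $3\lambda B_s<1/20$. Choose

$$\dot\rho=\max\big(0,\ 3\lambda B_s-210\lambda^2MA_s\big),$$

which keeps $r\le\rho\le r_+$. Where $\dot\rho=0$, the derivative (16) is nonnegative. Elsewhere, (15) gives

$$(1-\dot\rho)\big(3\lambda B_s-207\lambda^2MA_s\big)\ge3\lambda B_s-207\lambda^2MA_s-9\lambda^2B_s^2\ge\dot\rho ,$$

so (16) is nonnegative by (14). Since $\rho(\infty)\ge r_-$, this proves (iii).

### E. Accuracy of the low-coupling approximation

Up to a constant, the LCA potential of Ref. [3] is $V_{\tilde r}$ with $\tilde r=r+3\lambda\tilde D$. The coefficients $\tilde C_{ij}$ and $\tilde D$ are those of Section II A, with $r$ replaced by the curvature $\kappa$ at the minimum of $V_{\tilde r}$. Thus $\kappa=\tilde r$ if $\tilde r\ge0$, and $\kappa=-2\tilde r$ otherwise.

In both cases $0\le\kappa-r\le3\lambda M$. The resolvent identity then gives $0\le C_{ij}-\tilde C_{ij}\le3\lambda MB_{ij}$, and hence $r_-\le\tilde r\le r_+$. Under the hypothesis of (iii), the exact $\langle\hat q_i\hat q_j\rangle$ and its LCA value therefore lie in the same interval,

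$$\Big[\ \langle x_ix_j\rangle^{\rm cl}_{r_+}+C_{ij}-3\lambda MB_{ij}\ ,\ \ \langle x_ix_j\rangle^{\rm cl}_{r_-}+C_{ij}\ \Big].\tag{17}$$

Two classical calculations, with no self-consistency, thus give a guaranteed error bar.

The free energy admits a simpler enclosure, valid whenever $\Phi>0$. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the Gaussian average over $\xi$ with propagators $C_n$, and let $U=\frac\lambda4\sum_i\int du\,q_i^4$. The exact partition function is $(mT/2\pi)^{N/2}\int d\mathbf x\,e^{-\beta V_{\rm ex}}$, where

$$e^{-\beta V_{\rm ex}}=e^{-\mu-\beta\,\mathbf x\cdot(r-\Delta)\mathbf x/2}\,\langle\!\langle e^{-U}\rangle\!\rangle,\qquad\mu=\sum_{n\ge1,\,k}\ln\frac{\Phi_{nk}}{m\nu_n^2}.$$

We claim that

$$0\le V_{r_+}(\mathbf x)+\tfrac34\lambda ND^2+T\mu-V_{\rm ex}(\mathbf x)\le\tfrac92\lambda^2B\sum_i(x_i^2+2D)^2 .\tag{18}$$

The middle expression is $T$ times the entropy of the Gaussian measure relative to its tilt by $e^{-U}$, so it is nonnegative. This is the Feynman-Jensen bound.

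Since $U$ is convex, the Bakry-Émery logarithmic Sobolev inequality [17] bounds this entropy by $\frac12\langle\!\langle\nabla U\cdot\mathcal C\,\nabla U\rangle\!\rangle$, where $\mathcal C=\langle\!\langle\xi_i(u)\xi_j(u')\rangle\!\rangle$. By Wick's theorem and $\int du\,\mathcal C=0$, this equals

$$\frac{\lambda^2}2\sum_{ij}\iint du\,du'\,\big[9(x_i^2+D)(x_j^2+D)\,\mathcal C^2+18x_ix_j\,\mathcal C^3+6\,\mathcal C^4\big].$$

The relations $|\mathcal C|\le D$ and $\sum_j\int du'\,\mathcal C^2=B$ complete the proof of (18).

## III. Dissipative $\phi^4$ chain

### A. The model

Ref. [3] describes the chain by the gap $\Omega$, the kink energy $\varepsilon_K$, the kink length $R$, the quantum coupling $Q=\Omega/\varepsilon_K$, and the reduced temperature $t=T/\varepsilon_K$. In our notation,

$$\lambda=-r=\frac{m\Omega^2}2=\frac{3\varepsilon_K}{4R},\qquad J_{i,i\pm1}=2\lambda R^2,\qquad M=1+3D+\sqrt{4Rt/3}.$$

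With $\Gamma=\gamma/\Omega$, $\Omega_D=\omega_D/\Omega$, and $\nu=2\pi t/Q$, the hypothesis of (iii) reads

$$\nu^2+\frac{\Gamma\Omega_D\,\nu}{\Omega_D+\nu}-\frac12>10M .\tag{19}$$

For $\nu^2>\frac12$ one has $D\le(4Rt/3)(\pi^2/6)/(\nu^2-\frac12)$. At the values $Q=0.2$ and $R=5$ used in Ref. [3], condition (19) therefore holds at every damping once $t\ge0.16$. This range includes the specific-heat peak near $t=0.2$. At any lower positive temperature, (19) holds for sufficiently strong damping.

### B. Effective potentials

In the normalization of Ref. [3], and up to constants, the two local potentials are

$$v_+(q)=\tfrac18\big(q^2-1+3D\big)^2,\qquad v_-(q)=\tfrac18\big(q^2-1+3D-210\lambda ME\big)^2 .\tag{20}$$

Statement (i) shows that the static correlations grow monotonically with both $\Gamma$ and $\Omega_D$. By (ii) they reach their classical values as $\Gamma\to\infty$.

Because (5) holds at all distances, it also controls the correlation length, which measures the spacing of thermal kinks. Let $\ell^{\rm cl}(\rho)$ be the classical correlation length, obtained from the transfer operator. In any thermodynamic limit satisfying (19),

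$$\frac1{\ell^{\rm cl}(r_-)}\le\liminf_{j\to\infty}\frac{-\ln\langle x_0x_j\rangle}j\le\limsup_{j\to\infty}\frac{-\ln\langle x_0x_j\rangle}j\le\frac1{\ell^{\rm cl}(r_+)} .\tag{21}$$

## IV. Results for the phase boundary

Take hypercubic lattices of dimension $d\ge2$ with nearest-neighbor coupling $J>0$, and fix $T$, $\lambda$, $J$. Call the system ordered if $\limsup_{N\to\infty}N^{-2}\sum_{ij}\langle x_ix_j\rangle>0$. By the Griffiths inequalities there is a threshold $r_c$, with order for $r<r_c$ and none for $r>r_c$. The classical threshold $r_c^{\rm cl}$ is known to be finite [18].

By (i), $r_c$ is nondecreasing in the mass and in the bath spectral density, and $r_c\le r_c^{\rm cl}$. Put

$$D_*=2T\sum_{n\ge1}L_n^{-1},\qquad E_*=2T\sum_{n\ge1}L_n^{-2}.$$

*Along any family of masses and baths with $D_*\to0$,*

$$r_c=r_c^{\rm cl}-3\lambda D_*+O(E_*).\tag{22}$$

Indeed, $L_1\ge2T/D_*\to\infty$ and $E_*\le D_*/L_1$. For $r$ in a bounded neighborhood of $r_c^{\rm cl}$ we have $\Phi_{nk}=L_n+O(1)$. Hence $D=D_*+O(E_*)$, $E=O(E_*)$, and $M=O(1)$, uniformly in $N$, and (iii) eventually applies.

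Both $r_\pm$ then lie within $cE_*$ of $r+3\lambda D_*$, for a constant $c$. By (5), there is order when $r+3\lambda D_*+cE_*<r_c^{\rm cl}$, and none when $r+3\lambda D_*-cE_*>r_c^{\rm cl}$. This proves (22), without any information on critical exponents.

For *Ohmic damping*, $D_*=[\psi(1+\gamma/2\pi T)+C_E]/(\pi m\gamma)$, where $\psi$ is the digamma function and $C_E$ is Euler's constant. Also $E_*\le(12Tm^2\gamma^2)^{-1}$. Therefore

$$r_c=r_c^{\rm cl}-\frac{3\lambda}{\pi m\gamma}\Big(\ln\frac\gamma{2\pi T}+C_E\Big)+O(\gamma^{-2}).\tag{23}$$

The same logarithm is familiar from the single-particle quantum Smoluchowski limit [7].

For *Drude damping* at fixed $\omega_D$,

$$0\le\frac m{L_n}-\frac1{\nu_n^2+\gamma\omega_D}\le\frac{\omega_D}{\nu_n(\nu_n^2+\gamma\omega_D)} .$$

Summing over $n$, and using $E_*\le D_*/L_1=O(\gamma^{-3/2})$, gives

$$r_c=r_c^{\rm cl}-\frac{3\lambda}{2m\sqrt{\gamma\omega_D}}+O\Big(\frac{\ln\gamma}\gamma\Big).\tag{24}$$

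A finite bandwidth thus changes the power law of the approach to the classical boundary.

*Without damping*, $D_*=1/(12mT)$, and for large mass $r_c=r_c^{\rm cl}-\lambda/(4mT)+O(m^{-2})$.

Finally, let $r<r_c^{\rm cl}$ and take any mass, including one so small that the undamped crystal never orders [9]. By (i) and (23), there is a single finite Ohmic threshold $\gamma_c\ge0$, with order above it and none below. As $\delta=r_c^{\rm cl}-r\downarrow0$, inversion of (23) gives

$$\gamma_c\sim\frac{3\lambda}{\pi m\,\delta}\,\ln\frac1\delta .$$

## V. Conclusions

For the dissipative $\phi^4$ lattice, the approximate classical-like formula of Ref. [3] can be replaced by exact two-sided bounds on two-point functions and on the free energy. The two classical potentials coincide at first order in the pure-quantum fluctuations. The enclosure is uniform in volume and distance, so it controls the correlation length and fixes the shift of the critical point.

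The results concern identical local baths coupled to the coordinates, and we have not treated observables involving momenta. The second-order upper bound is proved for two-point functions only. Higher static moments are enclosed between the classical systems with parameters $r_+$ and $r$. The condition $\Phi>20\lambda M$ excludes the limit $T\to0$ at fixed damping, and the numerical constants have not been optimized.

## Appendix: The second-order estimate

Throughout, $\sigma\ge0$, $\rho\ge r$, and $\sigma+\rho=r+s$. We drop the subscript $s$ from $A$, $B$, $D$, and $C_n$.

### 1. A moment bound

For the action $cS_{\sigma,\rho}$ with $c\ge1$ and $\Phi>0$,

$$\langle q_i(u)^2\rangle\le M .\tag{A1}$$

The bound $g\le G$, applied to this action, gives $\langle x_i^2\rangle\ge\langle q_i^2\rangle-D$. Integration by parts in $x_i$ gives

$$\big\langle x_i(-\Delta\mathbf x)_i+\rho x_i^2+\lambda x_iq_i^3\big\rangle=T/c .$$

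The first term is nonnegative by translation invariance, and $\langle x_iq_i^3\rangle\ge\langle x_i^2\rangle\langle q_i^2\rangle$ by Griffiths. Hence $\langle x_i^2\rangle\big(\langle q_i^2\rangle-|r|/\lambda\big)\le T/\lambda$. If (A1) failed, both factors would exceed $\sqrt{T/\lambda}$, a contradiction.

### 2. Lower bound on $Y$

From now on assume $\Phi>20\lambda M$ and $\rho\le r_+$, so that $\rho\le\lambda M$. Then

$$3\lambda B\le\frac{\lambda M}\Phi<\frac1{20},\qquad\theta\equiv\frac1{1-3\lambda B}<\frac{20}{19}.$$

Equations (10) and (12) give $y(u)\le3\lambda B\,(X+\max y)$. Together with (13), this yields

$$X\le\sum_i\langle F;e_i(u)^2\rangle\le\theta X,\qquad X+2TY\le\theta X .\tag{A2}$$

We have $\langle o_a^2;o_b^2\rangle_e=2g_{ab}^2+u_4(a,a,b,b)$ and $g^2\ge G^2-2G(G-g)$. Equations (7) and (11) then give

$$\langle o_a^2;o_b^2\rangle_e\ge2G_{ab}^2-12\lambda G_{ab}\int_cG_{ac}(\tau_c+D)G_{cb}-6\lambda\int_cG_{ac}^2G_{bc}^2 .$$

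Introduce the symmetric nonnegative kernel $\Pi_{bc}=G_{bc}\int_aG_{ba}G_{ac}$. Integrating the last inequality over $a$ and multiplying by $3\lambda/2$, we find

$$-\frac\delta{\delta\tau_b}\int_ag_{aa}\ge3\lambda(1-3\lambda B)\hat B(u_b)-18\lambda^2\int_c\Pi_{bc}(\tau_c+D).$$

Consequently the function

$$-\int_ag_{aa}-3\lambda(1-3\lambda B)\int_b\hat B(u_b)\tau_b+9\lambda^2\int_b\!\int_c\Pi_{bc}\,(2D\tau_b+\tau_b\tau_c)$$

is nondecreasing in $\tau$. By (8), (10), and (A2),

$$Y\ge3\lambda B(1-3\lambda B)\frac{\beta X}2-18\lambda^2D\,I_1-9\lambda^2I_2,\tag{A3}$$

where

$$I_1=\int_b\!\int_c\Pi_{bc}\langle F;e_b^2\rangle,\qquad I_2=\int_b\!\int_c\Pi_{bc}\langle F;e_b^2e_c^2\rangle .$$

By (9), the integral of $\Pi$ over both times is

$$\bar\Pi_{ij}=\sum_n(C_n)_{ij}(C_n^2)_{ij},\qquad\text{with}\quad\sum_j\bar\Pi_{ij}=\sum_n(C_n^3)_{ii}\le\frac{\beta A}2 .\tag{A4}$$

Hence $I_1\le\theta A\,\beta X/2$. It remains to bound $I_2$.

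### 3. Reduction of the quartic term

Let $F=x_lx_{l'}$. Write two independent copies of the path as $\alpha+\eta$ and $\alpha-\eta$, and denote their joint average by $\langle\cdot\rangle_2$. The joint action is

$$2S_{\sigma,\rho}[\alpha]+2S_{\sigma,\rho}[\eta]+3\lambda\sum_i\int du\,\alpha_i^2\eta_i^2 ,$$

which is symmetric under $\alpha\leftrightarrow\eta$. Let bars denote time averages, and put $W=\bar\alpha_l\bar\eta_{l'}+\bar\alpha_{l'}\bar\eta_l$. Then $\langle F;H\rangle=\langle W[H(\alpha+\eta)-H(\alpha-\eta)]\rangle_2$. In particular, for arbitrary space-time points,

$$\Psi_{ab}\equiv\langle F;q_aq_b\rangle=4\langle W\alpha_a\eta_b\rangle_2\ge0 .$$

At fixed $|\eta|$, the field $\alpha$ is independent of the signs of $\eta$, and these signs form an Ising ferromagnet. The field $\alpha$ is a ferromagnet whose two-point functions are at most their values at $\eta=0$. By (A1) they are at most $M$. The Lebowitz inequality therefore gives

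$$\langle\bar\alpha_l\alpha_a\alpha_b\alpha_c\rangle_{|\eta|}\le M\,\big\langle\bar\alpha_l(\alpha_a+\alpha_b+\alpha_c)\big\rangle_{|\eta|}.$$

Multiply by $\langle\bar\eta_{l'}\eta_d\rangle_{|\eta|}\ge0$, average, and add the term with $l\leftrightarrow l'$. The result is

$$4\langle W\alpha_a\alpha_b\alpha_c\eta_d\rangle_2\le M(\Psi_{ad}+\Psi_{bd}+\Psi_{cd}).\tag{A5}$$

By the exchange symmetry, $\langle F;q_aq_bq_cq_d\rangle$ is the sum of four terms like the left side of (A5), one for each choice of the index carried by $\eta$. It is thus at most $2M$ times the sum of $\Psi$ over the six pairs. By multilinearity,

$$\langle F;e_b^2e_c^2\rangle\le2M\big[\langle F;e_b^2\rangle+\langle F;e_c^2\rangle+4\langle F;e_be_c\rangle\big],$$

and so

$$I_2\le2M(2I_1+4I_3),\qquad I_3=\int_b\!\int_c\Pi_{bc}\langle F;e_be_c\rangle .\tag{A6}$$

### 4. The nonlocal term

Write $\Psi_{ij}(u)=\langle F;q_i(u)q_j(0)\rangle$. It is even in $u$, and its time average is $\bar\Psi_{ij}=\langle F;x_ix_j\rangle$. We have

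$$\Psi_{ij}(2u)-\Psi_{ij}(0)=-2\langle F;o_i(u)o_j(u)\rangle .$$

The first inequality of (12) shows that $\Psi_{ij}(0)\le\bar\Psi_{ij}$. The second, with $2G_{ac}G_{bc}\le G_{ac}^2+G_{bc}^2$ and (A2), gives for every lattice vector $z$ and every $u$

$$\sum_i\Psi_{i,i+z}(u)\le\sum_i\bar\Psi_{i,i+z}+6\lambda B\theta X .$$

Now $\langle F;e_i(u)e_j(u')\rangle$ is the mean of the two values $\Psi_{ij}(u\pm u')$, and $\Pi$ is translation invariant in space. Using (A4) and $(C_n^2)_{ij}\le(C_n^2)_{00}$, we obtain

$$I_3\le\sum_n(C_n^2)_{00}\,{\rm Tr}(C_n\bar\Psi)+6\lambda B\theta A\,\frac{\beta X}2 .\tag{A7}$$

To bound the trace, integrate by parts with respect to $\bar\alpha_i$ in the duplicated system:

$$2\beta\Big\langle W\bar\eta_j\Big[\big((\rho-\Delta)\bar\alpha\big)_i+\lambda\,\overline{\alpha_i^3+3\alpha_i\eta_i^2}\Big]\Big\rangle_2=\Big\langle\bar\eta_j\frac{\partial W}{\partial\bar\alpha_i}\Big\rangle_2\ge0 .$$

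Equation (A5) and its image under $\alpha\leftrightarrow\eta$ give

$$4\langle W\bar\eta_j\alpha_i^3\rangle_2\le3M\bar\Psi_{ij},\qquad4\langle W\bar\eta_j\alpha_i\eta_i^2\rangle_2\le M\big[\bar\Psi_{ij}+2\Psi_{ii}(0)\big].$$

Hence

$$\big[(\rho+6\lambda M-\Delta)\bar\Psi\big]_{ij}+6\lambda M\,\Psi_{ii}(0)\ge0 .\tag{A8}$$

Multiply (A8) by $(C_n)_{ji}\ge0$ and sum over $i$ and $j$. We use three facts:

- $C_n(\rho-\Delta)=1-(L_n+\sigma)C_n$.
- The rows of $C_n$ sum to $(\Phi_{n0}+s)^{-1}$.
- ${\rm Tr}\,\bar\Psi=X+2TY\le\theta X$, by (A2).

They give

$$(L_n+\sigma-6\lambda M)\,{\rm Tr}(C_n\bar\Psi)\le\Big(\theta+\frac6{20}\Big)X .$$

Since $L_n+\sigma-6\lambda M\ge\Phi_{n0}+s-7\lambda M\ge\frac{13}{20}(\Phi_{n0}+s)$, it follows that

$${\rm Tr}(C_n\bar\Psi)\le\frac{2.09\,X}{\Phi_{n0}+s}.$$

Equations (A7) and (A6) now yield

$$I_3\le\Big(2.09+\frac2{19}\Big)A\,\frac{\beta X}2,\qquad I_2\le21.8\,MA\,\frac{\beta X}2 .$$

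Insert the bounds on $I_1$ and $I_2$ in (A3), and use $9B^2\le3MA$ and $18\theta D\le6.4M$. This gives

$$Y\ge\frac{\beta X}2\Big[3\lambda B-(3+6.4+196.2)\,\lambda^2MA\Big],$$

which implies (14).
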